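\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BG}{\mathbb{G}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\FM}{\mathsf{FM}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Equivariant categories via cocycles and traces]{Equivariant categories of symplectic surfaces via cocycles and traces}
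\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a symplectic action of a finite group on the derived category of a K3 or abelian surface, Beckmann and Oberdieck identified the equivariant category with the derived category of an \'etale cover of a fixed surface in a moduli space of stable objects. We give a short direct proof. The cover is locally a pullback of the coboundary map of group cohomology, and the equivalence follows from the invariance of the trace pairing. The proof uses neither an enhancement nor the triangulated structure of the equivariant category.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Equivariant categories}
Let $S$ be a complex projective K3 or abelian surface with symplectic form $\omega$. For a finite group $G$ of symplectic automorphisms, the equivariant category $D^b(S)_G$ is the derived category of another surface \cite{BKR}. Beckmann and Oberdieck \cite{BO} extended this to actions that exist only on $D^b(S)$. They consider an action $\rho$ of a finite group $G$ on $D^b(S)$ such that:
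\begin{enumerate}
\item[(i)] The induced action on $H^\ast(S,\BC)$ fixes the class of $\omega$.
\item[(ii)] The action fixes a stability condition $\sigma$ in Bridgeland's component $\Stab^\dagger(S)$.
\item[(iii)] The action is faithful, meaning that $D^b(S)_G$ is indecomposable.
\end{enumerate}
Condition (iii) holds if $\rho_g\not\cong\id$ for all $g\neq 1$, see Appendix~\ref{app}.

For an invariant Mukai vector $v$ the group acts on the moduli space $M_\sigma(v)$. Call a connected component of the fixed locus \emph{$G$-linearizable} if one of the objects it parametrizes admits a $G$-linearization, and put $G^\vee=\Hom(G,\BC^\ast)$. Our purpose is to give a simple proof of the following result.

\begin{thm}[{\cite[Thm.\ 1.1]{BO}}]\label{main}
Let $M_\sigma(v)$ be a fine moduli space, and let $F$ be a $G$-linearizable connected component of $M_\sigma(v)^G$ of dimension $2$. Then for some subgroup $H\subset G^\vee$ and some connected $H$-torsor $S'\to F$ there is an equivalence
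\[ D^b(S')\xrightarrow{\ \cong\ }D^b(S)_G. \]
\end{thm}

As in \cite{BO}, a moduli space of stable objects which is not fine gives the same conclusion with $D^b(S')$ twisted by a Brauer class. Our proof covers this case too.

\subsection{Fixed loci}
The torsor exists in any dimension. Let $G$ act on $D^b(X)$ for a smooth projective variety $X$, fixing a stability condition $\sigma$ and a numerical class $v$. The induced stability condition $\sigma_G$ of \cite{MMS} declares an equivariant object semistable when its underlying object is. Along the way we obtain the second theorem of Beckmann and Oberdieck.

\begin{thm}[{\cite[Thm.\ 1.2]{BO}}]\label{fixed}
Suppose that $M=M_\sigma(v)$ is a moduli space of stable objects. Then the $\sigma_G$-semistable objects whose class $v'$ lies over $v$ have a good moduli space
\[ N=\bigsqcup_{v'\mapsto v}M_{\sigma_G}(v'), \]
and $N$ is a $G^\vee$-torsor over the union of the $G$-linearizable components of $M^G$. This union is all of $M^G$ if $H^2(G,\BC^\ast)=0$, or if $G$ acts through a quotient $Q$ of which it is a Schur covering group.
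\end{thm}

\subsection{Related work}
We use the same functor as \cite{BO}. The proof becomes simpler in three places.

First, in \cite[Sec.\ 3]{BO} the cover is found by computing the fixed stack of a gerbe. The action is modified until it factors through the abelianization of $G$ and yields a commutative algebra of line bundles. Here the cover is locally the pullback of one homomorphism of algebraic groups (Lemma~\ref{lem:torsor}). Its tangent spaces are read off from $M$, so that the deformation theory of the Artin--Zhang functor is not needed.

Second, \cite{BO} shows that $D^b(S)_G$ is a triangulated Calabi--Yau category. For this, an analysis of $\Stab^\dagger(S)$ produces an invariant heart whose derived category is $D^b(S)$ \cite[App.\ A]{BO}. The action then lifts to a dg-enhancement, and the results of \cite{BO2} on Serre functors and Hochschild cohomology apply. We replace this by the computation of one scalar (Proposition~\ref{prop:trace}).

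Third, \cite{BO} constructs both adjoints by means of equivariant pushforward, relative Hom and Serre functors, and then invokes the criterion of \cite{BKR}. We need one adjoint, which comes from averaging. Duality splits its counit directly, and no cone is ever taken in $D^b(S)_G$.

Several ideas below are borrowed. The cocycle of an invariant simple object is Ploog's \cite[Lem.\ 1]{Ploog}; we let it vary in families. Lemma~\ref{lem:center} is Orlov's argument with ample sequences \cite{Orlov}, and the lift of an action to kernels appears in \cite[Sec.\ 2.3]{BO2}. Deducing orthogonality from an Euler characteristic goes back to Mukai \cite{Mukai} and is used in \cite[Sec.\ 5.3]{BO} as well. The principle that duality and indecomposability force essential surjectivity is Bridgeland's \cite{Br}. For groups of order two, statements related to Theorem~\ref{fixed} can be found in \cite{Nuer,PPZ}.

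The machinery of \cite{BO} also constructs proper equivariant moduli spaces in the presence of strictly semistable objects. We do not treat these spaces or the variant \cite[Sec.\ 5.4]{BO} that rests on them.

\subsection{Plan of the paper}
The first part fixes notation (Section~\ref{sec:cat}) and proves Theorem~\ref{fixed} (Section~\ref{sec:moduli}). In the second part we establish duality and a criterion for equivalence (Section~\ref{sec:more}), and deduce Theorem~\ref{main} (Section~\ref{sec:proof}). Besides textbook material, the inputs are Orlov's representability theorem, the basic properties of the non-equivariant space $M_\sigma(v)$, and the expression of $\mathrm{ch}_2$ by the Atiyah class. Each is stated where it is used.

\subsection{Conventions}
The ground field is $\BC$ and varieties are connected. Functors between derived categories are $\BC$-linear and exact, and natural transformations between them commute with the shift. We write $\FM_\CE$ for the Fourier--Mukai transform from the first factor to the second, and $\BC_y$ for a skyscraper sheaf. Numbers in \cite{BO,BO2} refer to the arXiv versions.

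\part{Moduli spaces of equivariant objects}

\section{Equivariant categories}\label{sec:cat}

\subsection{Categorical actions}
Let $X$ be a smooth projective variety. An action of $G$ on $D^b(X)$ is given by auto-equivalences $\rho_g$, also written $g$, and isomorphisms $\theta_{g,h}\colon\rho_g\rho_h\to\rho_{gh}$ satisfying
\begin{equation}\label{assoc}
\theta_{gh,k}\circ\theta_{g,h}\rho_k=\theta_{g,hk}\circ\rho_g\theta_{h,k}.
\end{equation}
A \emph{linearization} of an object $A$ is a collection of isomorphisms $\phi_g\colon A\to gA$ with $\theta_{g,h}\circ g(\phi_h)\circ\phi_g=\phi_{gh}$. For linearized objects $(A,\phi)$ and $(B,\psi)$, the rule
\begin{equation}\label{action}
g\cdot f=\psi_g^{-1}\circ g(f)\circ\phi_g
\end{equation}
defines an action on $\Hom(A,B)$ that respects composition. The linearized objects and the invariant morphisms form the category $D^b(S)_G$ when $X=S$, and $D^b(X)_G$ in general. We denote its morphism spaces by $\Hom_G$, and set $\Ext^i_G(A,B)=\Hom_G(A,B[i])$.

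Idempotents split in $D^b(X)$. They also split in $D^b(X)_G$, since the $\phi_g$ are block diagonal with respect to an invariant idempotent. The category is \emph{indecomposable} if it is not the direct sum of two non-zero, mutually orthogonal subcategories closed under shifts.

Let $p\colon D^b(X)_G\to D^b(X)$ forget the linearization. A triangle is distinguished when its image under $p$ is \cite{Elagin}, so a lift of an exact functor along $p$ is exact. We never use the axioms of a triangulated category for these triangles.

\subsection{Fourier--Mukai actions}\label{sec:FM}
To let $G$ act on families we need the following.

\begin{lemma}\label{lem:center}
Every natural endomorphism $\lambda$ of an auto-equivalence of $D^b(X)$ is a scalar.
\end{lemma}
\begin{proof}
We may assume that the functor is the identity and that $\dim X>0$. After subtracting a scalar, $\lambda$ vanishes on $\CO_X$. It then vanishes on the subsheaves $\CO_X(-n)$, for $\CO_X(1)$ very ample and $n\geq0$, and hence on all coherent sheaves, which are quotients of sums of these.

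Now let $A$ have cohomology in degrees $[-m,0]$ with $m>0$. For $n\gg0$ there is a morphism $P=\CO_X(-n)^{\oplus r}\to A$ which is surjective on $\CH^0$, and $\Hom(A,P)=\Hom(\CH^0A,P)=0$. Its cone $B$ has cohomology in degrees $[-m,-1]$, so $\lambda_B=0$ by induction on $m$. Thus $\lambda_A$ factors through $P$ and is zero.
\end{proof}

By Orlov's theorem \cite{Orlov}, every auto-equivalence of $D^b(X)$ has a Fourier--Mukai kernel, unique up to isomorphism. So we may take $\rho_g=\FM_{\CK_g}$, and then $\CK_g\circ\CK_h\cong\CK_{gh}$. These kernels are invertible under convolution, hence have endomorphism ring $\End(\CO_\Delta)=\BC$. By Lemma~\ref{lem:center}, isomorphisms between such kernels correspond bijectively to isomorphisms between their functors. Therefore the $\theta_{g,h}$ and the relations \eqref{assoc} lift to the kernels.

A \emph{family} over a scheme $T$ is a perfect complex on $T\times X$. Convolution with the $\CK_g$ defines an action on families which is $\CO_T$-linear and compatible with base change. We can thus speak of linearized families.

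\section{Moduli spaces}\label{sec:moduli}

\subsection{Stable objects}\label{sec:stable}
We work in the setting of Theorem~\ref{fixed}. Its hypothesis means that the semistable objects of class $v$ in the heart of $\sigma$ are stable and form an open substack $\CM$ of the stack of complexes. We use two facts from \cite[Sec.\ 3 and 4]{Lieblich}.

First, $\CM$ is a $\BG_m$-gerbe over the algebraic space $M$. That is, a universal family exists \'etale locally on $M$, two families with the same map to $M$ are \'etale locally isomorphic, and the automorphisms of a family are the units on its base. The moduli space is fine if the universal family exists globally.

Second, at a point $m=[E]$ the Kodaira--Spencer map
\begin{equation}\label{KS}
\kappa\colon T_mM\to\Ext^1(E,E)
\end{equation}
is bijective. It sends a first order deformation $\CE$ to the last arrow of the triangle $E\to\mathrm{pr}_{X\ast}\CE\to E\to E[1]$. Applying $\rho_g$ to this triangle gives the triangle of $g\CE$. Hence, if $E$ is linearized, $\kappa$ is equivariant for the action \eqref{action}.

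\subsection{Linearizations in families}
For $\CE\in\CM(T)$ let $\Lin(\CE)$ be the \'etale sheaf which assigns to a $T$-scheme $U$ the set of linearizations of $\CE_U$. A character $\chi\in G^\vee$ acts on it by $\phi_g\mapsto\chi(g)\phi_g$.

\begin{lemma}\label{lem:torsor}
If $T\to M$ factors through $M^G$, then $\Lin(\CE)$ is a $G^\vee$-torsor over an open and closed subscheme of $T$.
\end{lemma}
\begin{proof}
Let $C^1=\prod_{g\in G}\BG_m$, and let $Z^2\subset\prod_{g,h\in G}\BG_m$ be the group scheme of $2$-cocycles. It is smooth, as we are in characteristic zero. The coboundary map
\[ d\colon C^1\to Z^2,\qquad (dt)(g,h)=t_g\,t_h\,t_{gh}^{-1} \]
has kernel $G^\vee$ and finite cokernel $H^2(G,\BC^\ast)$. So $d$ is a $G^\vee$-torsor over the identity component of $Z^2$.

The claim is \'etale local on $T$, so we may choose isomorphisms $\psi_g\colon\CE\to g\CE$. Define units $c(g,h)$ on $T$ by
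\[ \psi_{gh}=c(g,h)\cdot\theta_{g,h}\circ g(\psi_h)\circ\psi_g. \]
Expanding $\psi_{ghk}$ in two ways and using \eqref{assoc} gives $c(g,h)c(gh,k)=c(h,k)c(g,hk)$, so $c$ is a morphism $T\to Z^2$. Any other choice of isomorphisms has the form $(t_g\psi_g)$ for unique units $t_g$, and it is a linearization exactly when $dt=c$. Hence $\Lin(\CE)$ is the pullback of $d$ along $c$.
\end{proof}

\subsection{Proof of Theorem~\ref{fixed}}\label{sec:conclusion}
An isomorphism of families $\CE\cong\CE'$ induces an isomorphism $\Lin(\CE)\cong\Lin(\CE')$. The latter does not depend on the choice of the former, because conjugation by a unit fixes every linearization. So the torsors attached by Lemma~\ref{lem:torsor} to local universal families on $M^G$ glue. The result is a $G^\vee$-torsor $N$ over an open and closed subspace of $M^G$, whose points are the linearizable objects.

A linearized family maps to $M^G$, so $\Lin(\CE)=T\times_MN$ for every $\CE\in\CM(T)$. The stack of linearized families in $\CM$ is therefore $\CM\times_MN$. This is a $\BG_m$-gerbe over $N$, so $N$ is its good moduli space. In particular, distinct points of $N$ represent non-isomorphic objects of $D^b(X)_G$.

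The numerical class $v'$ is locally constant on $N$. Indeed, for $B\in D^b(X)_G$ the Euler characteristic of $\Ext^\ast_G(B,\CE_t)$ is the rank at $t$ of the invariant summand of the perfect complex $\mathrm{pr}_{T\ast}(\CE\otimes\mathrm{pr}_X^\ast B^\vee)$.

Finally, a fixed point is linearizable exactly when the class of its cocycle $c$ in $H^2(G,\BC^\ast)$ vanishes. If $G$ acts through $Q$, this class is inflated from $Q$, and inflation to a Schur covering group is zero. \qed

\part{Symplectic surfaces}

\section{More on equivariant categories}\label{sec:more}
In this section $G$ acts on $D^b(S)$, and only condition (i) is assumed.

\subsection{Traces}
For $f\colon A\to A[2]$ in $D^b(S)$ let $\tr(f)\in H^2(S,\CO_S)$ be its trace, and set $\Tr(f)=\int_S\omega\wedge\tr(f)$. Serre duality says that
\begin{equation}\label{serre}
\Hom(A,B)\times\Hom(B,A[2])\to\BC,\qquad(a,b)\mapsto\Tr(b\circ a)
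\end{equation}
is a perfect pairing. One has $\Tr(b\circ a)=\Tr(a[2]\circ b)$ and $\Tr(f[1])=-\Tr(f)$.

For $\CK\in D^b(S\times S)$ let $\gamma(\CK)$ be the K\"unneth component of $\mathrm{ch}_2(\CK)$ in $H^0(S,\Omega_S^2)\otimes H^2(S,\CO_S)$. Its value on tangent vectors $u,w\in T_xS=\Ext^1(\BC_x,\BC_x)$ is
\begin{equation}\label{atiyah}
\gamma(\CK)(u,w)=c_0\tr\big(\FM_\CK(u\circ w)\big)
\end{equation}
for a universal constant $c_0$. This is the usual description of the $2$-form of a family, see \cite[Sec.\ 10.1 and 10.3]{HL}. Namely, $\mathrm{ch}_2$ of a bounded complex of vector bundles is a fixed multiple of the trace of the square of its Atiyah class, and contracting the Atiyah class with $u$ along $\{x\}\times S$ gives the Kodaira--Spencer class $\FM_\CK(u)$.

\begin{prop}\label{prop:trace}
Let $\rho$ be an auto-equivalence of $D^b(S)$ whose action $\rho^H$ on cohomology fixes $\omega$. Then $\Tr(\rho f)=\Tr(f)$ for every $f\colon A\to A[2]$.
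\end{prop}
\begin{proof}
By Serre duality there is a unique $\lambda_A\in\End(A)$ with $\Tr(\rho f)=\Tr(f\lambda_A)$ for all $f$. For $a,b$ as in \eqref{serre} we have
\[ \Tr(ba\lambda_A)=\Tr(\rho(ba))=\Tr(\rho(a[2]b))=\Tr(a[2]b\lambda_B)=\Tr(b\lambda_Ba), \]
so $a\lambda_A=\lambda_Ba$. Also $\lambda_{A[1]}=\lambda_A[1]$, since shifting changes the sign of both sides of the defining identity. By Lemma~\ref{lem:center}, $\lambda$ is a scalar.

Write $\rho=\FM_\CK$. Then \eqref{atiyah} gives $\gamma(\CK)=\lambda\,\gamma(\CO_\Delta)$. For reasons of type,
\[ \int_S\omega\wedge\rho^H(\bar\omega)=\int_{S\times S}(\bar\omega\boxtimes\omega)\wedge\gamma(\CK)
=\lambda\int_{S\times S}(\bar\omega\boxtimes\omega)\wedge\gamma(\CO_\Delta)=\lambda\int_S\omega\wedge\bar\omega. \]
Since $\rho^H$ is real, it fixes $\bar\omega$. Hence $\lambda=1$.
\end{proof}

\begin{cor}\label{cor:duality}
For $A,B\in D^b(S)_G$ the pairing \eqref{serre} restricts to a perfect pairing between $\Hom_G(A,B)$ and $\Hom_G(B,A[2])$.
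\end{cor}
\begin{proof}
The trace is unchanged by conjugation and by each $\rho_g$, so \eqref{serre} is invariant under \eqref{action}. Dual representations of a finite group have dual spaces of invariants.
\end{proof}

\subsection{Equivariant Fourier--Mukai transforms}\label{sec:criterion}
Let $\CE$ be a linearized family over a smooth projective surface $Y$. Its linearization induces one on $\FM_\CE(A)$, naturally in $A$. This defines a functor
\[ \F\colon D^b(Y)\to D^b(S)_G,\qquad p\F=\FM_\CE,\qquad \F(\BC_y)=\CE_y. \]
On $T_yY=\Ext^1(\BC_y,\BC_y)$ it is the Kodaira--Spencer map of $\CE$.

\begin{lemma}\label{lem:adjoint}
The functor $\F$ has a right adjoint $\R$.
\end{lemma}
\begin{proof}
Let $\R_0$ be the right adjoint of $\FM_\CE$, and let $B\in D^b(S)_G$. The action of $G$ on $\Hom(p\F A,pB)=\Hom(A,\R_0pB)$ is natural in $A$. By Yoneda's lemma it comes from an action on the object $\R_0pB$. The image $\R B$ of the idempotent $\frac1{|G|}\sum_g g$ represents $\Hom_G(\F(-),B)$.
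\end{proof}

\begin{prop}\label{prop:criterion}
Assume the following for all $x,y\in Y$.
\begin{enumerate}
\item[(a)] $\Ext^i_G(\CE_x,\CE_y)=0$ for $i\leq0$, except that $\Hom_G(\CE_y,\CE_y)=\BC$.
\item[(b)] The Kodaira--Spencer map $T_yY\to\Ext^1_G(\CE_y,\CE_y)$ is bijective.
\end{enumerate}
Then $\F$ is an equivalence onto an orthogonal direct summand of $D^b(S)_G$.
\end{prop}
\begin{proof}
For $A\in D^b(Y)$ let $C(A)\in D^b(Y)$ be a cone of the unit $A\to\R\F A$. Then
\[ \F_{A',A}\colon\Ext^\ast(A',A)\to\Ext^\ast_G(\F A',\F A) \]
is bijective if and only if $\Ext^\ast(A',C(A))=0$. Recall that an object $C\in D^b(Y)$ vanishes if $\Ext^\ast(\BC_x,C)=0$ for all $x$, and that $\chi(\BC_x,C)=\operatorname{rk}C$ does not depend on $x$.

\smallskip
\emph{Step 1: $\F_{\BC_y,\BC_y}$ is bijective.}
In degrees at most $1$ this is (a) and (b). By (a) and Corollary~\ref{cor:duality}, both sides are lines in degree $2$ and vanish in higher degrees. The corollary also gives two classes in $\Ext^1_G(\CE_y,\CE_y)\neq0$ with non-zero product. They lie in the image of $\F$, so $\F$ is non-zero in degree $2$.

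\smallskip
\emph{Step 2: $C(\BC_y)=0$.}
By Step 1 the rank of $C(\BC_y)$ is zero. For $x\neq y$ we have
\[ \Ext^\ast(\BC_x,C(\BC_y))=\Ext^\ast_G(\CE_x,\CE_y). \]
This space is concentrated in degree $1$, by (a) and Corollary~\ref{cor:duality}. Its Euler characteristic is zero, so it vanishes. The case $x=y$ is Step 1.

\smallskip
\emph{Step 3: $\F$ is fully faithful.}
For $A\in D^b(Y)$ the functor $\F$ intertwines the composition pairings
\begin{align*}
\Ext^i(\BC_y,A)\times\Ext^{2-i}(A,\BC_y)&\to\Ext^2(\BC_y,\BC_y)\cong\BC,\\
\Ext^i_G(\CE_y,\F A)\times\Ext^{2-i}_G(\F A,\CE_y)&\to\Ext^2_G(\CE_y,\CE_y)\cong\BC.
\end{align*}
They are perfect, by Serre duality on $Y$ and by Corollary~\ref{cor:duality}. By Step 2, $\F$ is bijective on the second factors and on the targets, hence also on the first factors. As this holds for all $y$ and $i$, we get $C(A)=0$.

\smallskip
\emph{Step 4: The essential image $\CI$ of $\F$ is an orthogonal summand.}
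For $B\in D^b(S)_G$ consider the counit $\epsilon\colon P=\F\R B\to B$. By Step 3 and adjunction, the map
\begin{equation}\label{counit}
\epsilon\circ-\colon\Hom_G(I,P)\to\Hom_G(I,B)
\end{equation}
is bijective for all $I\in\CI$. For $I=P[-2]$ its transpose under Corollary~\ref{cor:duality} is
\[ -\circ\epsilon\colon\Hom_G(B,P)\to\Hom_G(P,P). \]
So $\epsilon$ has a left inverse, and $B=P\oplus B'$ because idempotents split. By \eqref{counit} there are no non-zero morphisms from $\CI$ to $B'$. By duality there are none from $B'$ to $\CI$. Thus $D^b(S)_G=\CI\oplus\CI^\perp$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\subsection{Preliminaries}
Assume (i)--(iii), and let $M=M_\sigma(v)$ be a moduli space of stable objects. Since $\sigma\in\Stab^\dagger(S)$, Section~\ref{sec:stable} applies and $M$ is a proper algebraic space, see \cite{Toda} and \cite[Sec.\ 7]{AHLH}. It is smooth by \cite{Inaba}. Hence $M^G$ is smooth and proper, with tangent spaces $(T_mM)^G$.

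Let $F\subset M^G$ be a $G$-linearizable component of dimension $2$. By Theorem~\ref{fixed} its preimage in $N$ is a $G^\vee$-torsor over $F$. Choose a connected component $S'$ of this preimage, with stabilizer $H\subset G^\vee$. Then $S'\to F$ is an $H$-torsor. Being a smooth proper algebraic space of dimension $2$, $S'$ is a projective surface \cite[Ch.\ V.4]{Knutson}.

\subsection{Proof of Theorem~\ref{main}}
Let $\CE$ be the pullback of the universal family to $S'$. By the construction of $N$ it carries a tautological linearization. We check the hypotheses of Proposition~\ref{prop:criterion}.

The objects $p\CE_y$ are stable of one phase. So they are simple, there are no negative extensions between them, and every non-zero morphism between them is invertible. Distinct points of $S'$ give non-isomorphic linearized objects by Section~\ref{sec:conclusion}. This proves (a).

If $y$ lies over $m\in F$, then the Kodaira--Spencer map at $y$ is the composition
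\[ T_yS'\xrightarrow{\ \cong\ }T_mF=(T_mM)^G\xrightarrow{\ \kappa\ }\Ext^1_G(\CE_y,\CE_y). \]
Since \eqref{KS} is an equivariant isomorphism, this proves (b).

Thus $\F$ identifies $D^b(S')$ with a non-zero orthogonal summand of $D^b(S)_G$. By (iii) this summand is the whole category. \qed

\subsection{Moduli spaces which are not fine}
In general the tautological linearized family lives on the gerbe $\CM\times_MS'$. It is a twisted family over $S'$, and its Fourier--Mukai transform is defined on $D^b(S',\alpha)$, where $\alpha$ is the inverse of its twisting class. In Section~\ref{sec:criterion} we used only the following about the source category: idempotents split, $\FM_\CE$ has a right adjoint, Serre duality holds, and skyscraper sheaves have their usual Ext groups, detect the zero object and compute the rank. All of this holds for twisted sheaves \cite{Cal}. The same proof therefore gives $D^b(S',\alpha)\cong D^b(S)_G$.

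In either case Corollary~\ref{cor:duality} shows that $[2]$ is a Serre functor on the source, so $S'$ is again a symplectic surface.

\appendix
\section{Faithful actions}\label{app}
The following sufficient condition for (iii) is stated in \cite[Sec.\ 1.1]{BO}. It was not used above. We include a proof so that Theorem~\ref{main} is also established when (iii) is given in this form.

\begin{lemma}
If $G$ acts on $D^b(X)$ and $\rho_g\not\cong\id$ for all $g\neq1$, then $D^b(X)_G$ is indecomposable.
\end{lemma}
\begin{proof}
For $A\in D^b(X)$ let $qA$ be $\bigoplus_g gA$ with the linearization that permutes the summands by means of $\theta$. Every $(A,\phi)$ is a summand of $qA$, through the maps $(\phi_g)_g$ and $\frac1{|G|}\sum_g\phi_g^{-1}$. Given an orthogonal decomposition, let $e$ be the projection to the first summand. It suffices to show that $e$ is $0$ or $1$ on the functor $pq=\bigoplus_g\rho_g$.

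There $e$ is a matrix of natural transformations $\rho_h\to\rho_g$. Its diagonal entries are scalars by Lemma~\ref{lem:center}, and they have a common value $t$ because $e_{qA}$ is invariant. For $g\neq h$ any composition $\rho_g\to\rho_h\to\rho_g$ is zero. Otherwise it and the reverse composition would be non-zero scalars, and $\rho_g\cong\rho_h$. A product of $|G|$ off-diagonal entries visits some index twice, so $(e-t)^{|G|}=0$. Hence the idempotent $e$ is nilpotent or invertible, that is, $0$ or $1$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AHLH} J.~Alper, D.~Halpern-Leistner, J.~Heinloth, \emph{Existence of moduli spaces for algebraic stacks}, Invent. Math. \textbf{234} (2023), 949--1038.
\bibitem{BO} T.~Beckmann, G.~Oberdieck, \emph{Equivariant categories of symplectic surfaces and fixed loci of Bridgeland moduli spaces}, arXiv:2006.13899.
\bibitem{BO2} T.~Beckmann, G.~Oberdieck, \emph{On equivariant derived categories}, Eur. J. Math. \textbf{9} (2023), arXiv:2006.13626.
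\bibitem{Br} T.~Bridgeland, \emph{Equivalences of triangulated categories and Fourier--Mukai transforms}, Bull. London Math. Soc. \textbf{31} (1999), 25--34.
\bibitem{BKR} T.~Bridgeland, A.~King, M.~Reid, \emph{The McKay correspondence as an equivalence of derived categories}, J. Amer. Math. Soc. \textbf{14} (2001), 535--554.
\bibitem{Cal} A.~C\u{a}ld\u{a}raru, \emph{Derived categories of twisted sheaves on Calabi--Yau manifolds}, Ph.D. thesis, Cornell University, 2000.
\bibitem{Elagin} A.~Elagin, \emph{On equivariant triangulated categories}, arXiv:1403.7027.
\bibitem{HL} D.~Huybrechts, M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.
\bibitem{Inaba} M.~Inaba, \emph{Smoothness of the moduli space of complexes of coherent sheaves on an abelian or a projective K3 surface}, Adv. Math. \textbf{227} (2011), 1399--1412.
\bibitem{Knutson} D.~Knutson, \emph{Algebraic spaces}, Lecture Notes in Math. \textbf{203}, Springer, 1971.
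\bibitem{Lieblich} M.~Lieblich, \emph{Moduli of complexes on a proper morphism}, J. Algebraic Geom. \textbf{15} (2006), 175--206.
\bibitem{MMS} E.~Macr\`i, S.~Mehrotra, P.~Stellari, \emph{Inducing stability conditions}, J. Algebraic Geom. \textbf{18} (2009), 605--649.
\bibitem{Mukai} S.~Mukai, \emph{On the moduli space of bundles on K3 surfaces I}, in: Vector bundles on algebraic varieties (Bombay, 1984), Oxford University Press, 1987, 341--413.
\bibitem{Nuer} H.~Nuer, \emph{Projectivity and birational geometry of Bridgeland moduli spaces on an Enriques surface}, Proc. London Math. Soc. \textbf{113} (2016), 345--386.
\bibitem{Orlov} D.~Orlov, \emph{Equivalences of derived categories and K3 surfaces}, J. Math. Sci. (New York) \textbf{84} (1997), 1361--1381.
\bibitem{PPZ} A.~Perry, L.~Pertusi, X.~Zhao, \emph{Moduli spaces of stable objects in Enriques categories}, Selecta Math. \textbf{32} (2026), Paper No.~47.
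\bibitem{Ploog} D.~Ploog, \emph{Equivariant autoequivalences for finite group actions}, Adv. Math. \textbf{216} (2007), 62--74.
\bibitem{Toda} Y.~Toda, \emph{Moduli stacks and invariants of semistable objects on K3 surfaces}, Adv. Math. \textbf{217} (2008), 2736--2781.
\end{thebibliography}

\end{document}
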